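\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notations}
\newtheorem*{remk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}
\title{On Bangert's rigidity theorem for continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a merely continuous Riemannian metric on the two-dimensional torus is flat as soon as its stable norm is differentiable in the rational directions.
\end{abstract}

\tableofcontents

\section{Introduction}

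A classical theorem of V.~Bangert \cite{Ban}, related to the work of J.~Mather \cite{Ma} and E.~Hopf \cite{Ho}, says that a smooth Riemannian metric on $\T^2$ is flat when its stable norm is differentiable away from the origin. D.~Massart and A.~Sorrentino \cite{MS} obtained a counterpart for Tonelli Lagrangians.

The same norm appears in the homogenization of the front equation $\partial_tw+a(x/\eps)|Dw|=0$, where $a$ is positive and periodic: the effective Hamiltonian $\overline H$ of \cite{LPV} is dual to the stable norm of the metric $a^{-2}|dx|^2$. In that theory the natural assumption on $a$ is continuity, and the possible shapes of $\{\overline H\leq1\}$ are much less understood. In the plane, W.~Jing, H.~V.~Tran and Y.~Yu \cite{JTY} realized the centrally symmetric rational polygons. Tran and Yu \cite{TY} then proved that, for every continuous $a$, the stable norm is differentiable in the irrational directions. The rigidity question was left open: can $\{\overline H\leq 1\}$ be strictly convex, for instance a disc, when $a$ is continuous and not constant?

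The answer is negative, and the metric does not have to be conformally Euclidean.

\begin{thm}\label{th1}
Let $g$ be a continuous Riemannian metric on $\T^2=\R^2/\Z^2$ whose stable norm is differentiable at every point of $\Z^2\setminus\{0\}$. Then $(\T^2,g)$ is isometric to a flat torus. If moreover $g=a^{-2}|dx|^2$, then $a$ is constant.
\end{thm}

\begin{cor}\label{cor1}
Let $\overline H$ be the effective Hamiltonian of $H:\T^2\times\R^2\to\R$. In each of the following cases, the boundary of $\{\overline H\leq E\}$ contains a non-trivial segment with a rational normal direction:
\begin{itemize}
\item $H=a(x)|p|$, where $a$ is continuous, positive and not constant, and $E>0$;
\item $H=\frac12|p|^2+W(x)$, where $W$ is continuous and not constant, and $E>\max W$.
\end{itemize}
\end{cor}

In particular, the necessary condition of \cite{TY} is not sufficient: no strictly convex set other than a disc is of the form $\{\overline H\leq 1\}$ for $H=a(x)|p|$.

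The smooth proof has two steps. First, differentiability in a rational direction gives a foliation by closed geodesics. Second, Hopf's theorem is applied. Neither step is available here, because there is no curvature and minimizing curves may branch. Two shortest closed curves could then separate and merge again around a region that all the shortest curves of their class avoid. We call such a configuration a \emph{lens}. The main new point is that the width of a lens does not depend on the rational direction (proposition \ref{compare} and lemma \ref{cycle}); this allows us to exclude lenses.

We use the dominated functions and calibrated curves of weak KAM theory \cite{Fa,FS}. Hopf's theorem is replaced by two estimates of the area, which rest on ideas of D.~Burago and S.~Ivanov: the polygon spanned by cyclically ordered differentials \cite{BI2,Iv}, and the use of John's ellipse \cite{BI1}. Since we need them for continuous metrics, we give the proofs.

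\section{A cycle of rational directions}\label{seccycle}

We lift $g$ to a $\Z^2$-periodic metric on $\R^2$ and denote its distance by $d$. The space $(\R^2,d)$ is a proper length space, bi-Lipschitz to the Euclidean plane. A \emph{segment} is a minimizing curve with unit speed. The \emph{stable norm} and its dual ball are
$$\|v\|=\lim_{t\to+\infty}\frac{d(0,tv)}t,\qquad B^*=\{c;\ \forall v\in\R^2,\ c\cdot v\leq\|v\|\}.$$
By subadditivity, $d(x,x+k)\geq\|k\|$ for all $x\in\R^2$ and $k\in\Z^2$.

\begin{nota}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_x$ for the norm given by $g$ on vectors and covectors at $x$, and $v\wedge w$ for the determinant. The area form of $g$ is $dA$, and $|B^*|$ is the Lebesgue measure of $B^*$. The set of primitive vectors of $\Z^2$ is $\Pc$, and $\mu=\min_{h\in\Pc}\|h\|$.
\end{nota}

The continuity of $g$ has the following consequence:
\begin{equation}\label{local}
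\frac{d(y,z)}{|z-y|_x}\longrightarrow1\qquad\text{when } y,z\to x,\ y\neq z,\text{ uniformly in }x.
\end{equation}

\emph{Until the end of the proof of theorem \ref{th1}, we assume that $\|\cdot\|$ is differentiable at every $h\in\Pc$.} Thus there is exactly one $c_h\in B^*$ with $c_h\cdot h=\|h\|$, and $c_{-h}=-c_h$. For $h,h'\in\Pc$ we put
$$e(h,h')=\|h'\|-c_h\cdot h'\geq0.$$

\begin{defin}
For $n\geq1$, the cycle $\Cc_n=(h_1,\dots,h_{2m})$ is the list of the vectors $h\in\Pc$ with $|h|\leq n$, in counterclockwise order. The indices are taken modulo $2m$, so that $h_{i+m}=-h_i$. We set $\eps_n=\sum_i e(h_i,h_{i+1})$.
\end{defin}

\begin{lemma}\label{cycle}
We have $\displaystyle\lim_{n\to\infty}\eps_n=0$. Moreover, for every $n$, $\sum_i c_{h_i}\wedge c_{h_{i+1}}\leq2|B^*|$.
\end{lemma}

\begin{proof}
The point $c_h$ maximizes $c\mapsto c\cdot h$ on $B^*$. The points $c_{h_i}$ therefore lie in cyclic order on $\partial B^*$, possibly with repetitions. This gives the second claim, and also $\sum_i|\delta_i|\leq P$, where $\delta_i=c_{h_{i+1}}-c_{h_i}$ and $P$ is the perimeter of $B^*$.

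The triangle with vertices $0,h_i,h_{i+1}$ contains no other lattice point, so $h_i\wedge h_{i+1}=1$. Its angle $\phi$ at $0$ is at most $\pi/2$, and $\sin\phi=1/(|h_i||h_{i+1}|)$. Since $\delta_i\cdot h_i\leq0$,
$$e(h_i,h_{i+1})=\delta_i\cdot h_{i+1}\leq|h_{i+1}|\,\delta_i\cdot\Big(\frac{h_{i+1}}{|h_{i+1}|}-\frac{h_i}{|h_i|}\Big)\leq\sqrt2\,|h_{i+1}||\delta_i|\sin\phi=\frac{\sqrt2\,|\delta_i|}{|h_i|}.$$
Hence, for every $Q\geq1$,
$$\eps_n\leq\frac{\sqrt2\,P}Q+\sqrt2\sum_{|h_i|\leq Q}|\delta_i|.$$
Fix $h\in\Pc$ and let $h'$ be its successor in $\Cc_n$. When $n\to\infty$, the direction of $h'$ tends to that of $h$. Every limit point of $c_{h'}$ then maximizes $c\cdot h$ on $B^*$, so $c_{h'}\to c_h$. For fixed $Q$ the last sum has a bounded number of terms, and so it tends to $0$. We finish by letting $Q\to\infty$.
\end{proof}

\section{Weak KAM theory for a continuous metric}

The first two subsections adapt classical facts (see \cite{Hed,Ban,FS}). The third contains the new ingredients.

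\subsection{Dominated functions}

A function $u:\R^2\to\R$ has \emph{class} $c$ if $u(x+k)=u(x)+c\cdot k$ for all $x\in\R^2$ and $k\in\Z^2$. It is \emph{dominated} if it is $1$-Lipschitz for $d$; in this case $|du(x)|_x\leq1$ wherever $u$ is differentiable.

A dominated function of class $c$ exists if and only if $c\in B^*$. The condition is clearly necessary. Conversely, if $c\in B^*$, one can take
$$u(x)=\inf_{k\in\Z^2}\big(d(k,x)+c\cdot k\big),$$
which is bounded from below by $-d(0,x)$.

If $u,u'$ are Lipschitz functions of classes $c,c'$, then Stokes' formula, applied after smoothing, gives
\begin{equation}\label{stokes}
\int_{\T^2}du\wedge du'=c\wedge c'.
\end{equation}

For each $h\in\Pc$ we choose a dominated function $u_h$ of class $c_h$, in such a way that $u_{-h}=-u_h$. Its \emph{defect} is
$$D_h(x,y)=d(x,y)-\big(u_h(y)-u_h(x)\big)\geq0.$$
We have $D_h(x,z)\leq D_h(x,y)+D_h(y,z)$, with equality if $y$ lies on a segment from $x$ to $z$.

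A unit speed curve $\gamma$ is \emph{calibrated} by a dominated function $u$ if $u(\gamma(t))-u(\gamma(s))=t-s$ for all $s,t$. Such a curve is minimizing.

\begin{lemma}\label{tangent}
Let $\gamma$ be calibrated by $u$ on a non-trivial interval containing $0$, and assume that $u$ is differentiable at $x=\gamma(0)$. Then $|du(x)|_x=1$, and $(\gamma(t)-x)/t$ tends to the $g$-gradient $\nabla u(x)$ when $t\to0$.
\end{lemma}

\begin{proof}
Let $v_t=(\gamma(t)-x)/t$. By \eqref{local}, $|v_t|_x\to1$. By calibration, $du(x)v_t\to1$. Since $|du(x)|_x\leq1$, the equality case of the Cauchy--Schwarz inequality gives both claims.
\end{proof}

\subsection{Periodic lines}

Let $h\in\Pc$. A loop in the cylinder $C_h=\R^2/\Z h$ has \emph{degree} $N$ if it lifts to a path from some point $x$ to $x+Nh$.

By \eqref{local}, any loop can be uniformly approximated by closed polygons in general position, with an arbitrarily small increase of length. Cutting such a polygon repeatedly at double points splits it into finitely many simple loops. Their lengths and their degrees add up, and each degree is $0$ or $\pm1$.

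\begin{lemma}[Hedlund]\label{hedlund}
For every $h\in\Pc$, we have $\min_xd(x,x+h)=\|h\|$.
\end{lemma}

\begin{proof}
Let $\ell$ be the minimum; we know that $\ell\geq\|h\|$. The splitting of a polygon of degree $N\geq1$ contains at least $N$ loops of degree $1$. Hence $d(0,Nh)\geq N\ell$, and $\|h\|\geq\ell$.
\end{proof}

\begin{defin}
An \emph{$h$-segment} is a segment of length $\|h\|$ from a point $z$ to $z+h$. An \emph{$h$-line} is the curve $\gamma:\R\to\R^2$ obtained from an $h$-segment by the rule $\gamma(t+\|h\|)=\gamma(t)+h$. We denote by $Y_h=\{x;\ d(x,x+h)=\|h\|\}$ the union of the $h$-lines.
\end{defin}

The set $Y_h$ is closed and non-empty. An $h$-line $\gamma$ is calibrated by $u_h$, the function $\gamma(t)-th/\|h\|$ is bounded, and $t\mapsto\gamma(-t)$ is a $(-h)$-line.

If $\gamma$ is an $h'$-line, then $D_h$ is additive along $\gamma$ and equals $e(h,h')$ over any period. Therefore
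\begin{equation}\label{defect}
D_h(\gamma(s),\gamma(t))\leq e(h,h')\Big\lceil\frac{t-s}{\|h'\|}\Big\rceil\qquad(s\leq t).
\end{equation}

\subsection{Lenses}

\begin{defin}
An \emph{$h$-lens around $x$} is the union $\Lambda$ of two $h$-segments, possibly equal, with the same endpoints $z$ and $z+h$, such that every unbounded connected set containing $x$ meets $\Lambda$. Its \emph{width} is
$$b(\Lambda)=d(z,x)+d(x,z+h)-\|h\|\geq0.$$
\end{defin}

If $b(\Lambda)=0$, then $x$ lies on an $h$-segment, so $x\in Y_h$. Conversely, if $x\in Y_h$, an $h$-segment starting at $x$ is an $h$-lens of width $0$ around $x$.

For a smooth metric, Mather and Bangert deduce from differentiability at $h$ that $Y_h=\R^2$. Here a cut-and-paste argument in the same spirit gives the following weaker statement.

\begin{prop}\label{exist}
For every $h\in\Pc$ and every $x\in\R^2$, there is an $h$-lens around $x$.
\end{prop}

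\begin{proof}
We may assume that $x\notin Y_h$. We work in $C_h$, and keep the name $x$ for the projection of $x$. Choose $k\in\Z^2$ with $h\wedge k=1$. The \emph{height} $y\mapsto h\wedge(y-x)$ is well defined on $C_h$, and translation by $k$ increases it by $1$. Fix an integer $J$ such that the height oscillates by less than $J-2$ on every connected set of $d$-diameter at most $\|h\|+1$.

\emph{An almost minimizing loop that goes up and down.} The vectors $Nh\pm k$ are primitive, and differentiability at $h$ gives
$$\|Nh+k\|+\|Nh-k\|=2N\|h\|+o(1)\qquad(N\to+\infty).$$
Take an $(Nh+k)$-line and an $(Nh-k)$-line. They stay at bounded distance from two non-parallel straight lines, so they meet at a point $w$. After translating both by a multiple of $k$, the height of $w$ lies in $[-1,1]$.

Follow the first line from $w-J(Nh+k)$ to $w+J(Nh+k)$, and then the second from $w-J(Nh-k)$ to $w+J(Nh-k)$. In $C_h$ this is a loop of degree $4JN$ and length $4JN\|h\|+o(1)$, which passes through $w+Jk$ and $w-Jk$. We approximate it by a polygon $\Pi$ in general position such that:
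\begin{itemize}
\item $\Pi$ avoids $x$;
\item $\Pi$ contains points of height at least $J-\frac32$ and points of height at most $-J+\frac32$;
\item the length of $\Pi$ is at most $4JN\|h\|+\eta_N$, where $\eta_N\to0$.
\end{itemize}

\emph{Splitting.} We split $\Pi$ into simple loops. For each of them, the number $\text{length}-\text{degree}\cdot\|h\|$ is non-negative, and the sum of these numbers is at most $\eta_N$. So, for large $N$, no loop has degree $-1$, the loops of degree $1$ have length at most $\|h\|+\eta_N$, and the loops of degree $0$ have total length at most $\eta_N$.

A simple loop of degree $1$ separates the two ends of $C_h$. We call it \emph{upper} if $x$ lies in the lower component of its complement, and \emph{lower} otherwise. As $\Pi$ is connected, each of its points is joined to a loop of degree $1$ by an arc of length at most $\eta_N$. By the choice of $J$, both upper and lower loops occur.

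Now take a simple arc in $\Pi$ from the union of the upper loops to the union of the lower loops, whose interior meets neither union; it is reduced to a point if the unions meet. If it is non-trivial, it is contained in the loops of degree $0$. We obtain an upper loop $\Gamma_N^+$ and a lower loop $\Gamma_N^-$ at distance at most $\eta_N$ from each other.

\emph{Passing to the limit.} The loop $\Gamma_N^+$ has a point of non-negative height, and $\Gamma^-_N$ has a point of non-positive height. Both therefore stay in a fixed compact set. Along a subsequence, they converge uniformly to loops $\Gamma^\pm$ of degree $1$ and length $\|h\|$ which have a common point.

These limits avoid $x$, because $x\notin Y_h$. For large $N$ they are thus homotopic to $\Gamma_N^\pm$ in $C_h\setminus\{x\}$. In particular, they are not homologous to each other in $C_h\setminus\{x\}$.

Lift them to two $h$-segments with the same endpoints. The closed curve formed by these segments is not null-homologous in $\R^2\setminus(x+\Z h)$, so it has non-zero winding number around some point $x+jh$. Its translate by $-jh$ is an $h$-lens around $x$.
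\end{proof}

\begin{prop}\label{compare}
Let $\Lambda$ be an $h$-lens and $\Lambda'$ an $h'$-lens around the same point $x$. Then
$$b(\Lambda')\leq b(\Lambda)+e(h,h').$$
\end{prop}

\begin{proof}
Let $z,z+h$ and $z',z'+h'$ be the endpoints of the two lenses, and write $e=e(h,h')$. As $u_h$ has class $c_h$,
$$D_h(z,x)+D_h(x,z+h)=b(\Lambda),\qquad D_h(z',x)+D_h(x,z'+h')=b(\Lambda')+e.$$

Consider the half of an $h$-line that ends at $z$, followed by a segment from $z$ to $x$. This is an unbounded connected set containing $x$, so it meets $\Lambda'$ at a point $y_1$. Since $D_h$ vanishes along the half-line, $D_h(y_1,x)\leq D_h(z,x)$. In the same way, a segment from $x$ to $z+h$ followed by half of an $h$-line gives a point $y_2\in\Lambda'$ with $D_h(x,y_2)\leq D_h(x,z+h)$.

Each of $y_1,y_2$ lies on a segment from $z'$ to $z'+h'$, and $D_h(z',z'+h')=e$. Hence $D_h(z',y_1)\leq e$ and $D_h(y_2,z'+h')\leq e$. The triangle inequality now gives
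$$b(\Lambda')+e\leq D_h(z',y_1)+D_h(y_1,x)+D_h(x,y_2)+D_h(y_2,z'+h')\leq b(\Lambda)+2e.\qedhere$$
\end{proof}

\begin{cor}\label{same}
The set $Y_h$ does not depend on $h\in\Pc$.
\end{cor}

\begin{proof}
Let $x\in Y_h$, and let $h'\in\Pc$ be different from $h$. Using proposition \ref{exist}, choose a lens around $x$ for each element of $\Pc$; for $h$, take a lens of width $0$. For large $n$, the cycle $\Cc_n$ contains $h$ and $h'$. We apply proposition \ref{compare} at each step of $\Cc_n$ from $h$ to $h'$, and find that the chosen $h'$-lens has width at most $\eps_n$. By lemma \ref{cycle} this width is $0$, so $x\in Y_{h'}$.
\end{proof}

\section{Proof of theorem \ref{th1}}

\subsection{The periodic lines fill the plane}

\begin{prop}\label{fill}
For every $h\in\Pc$, we have $Y_h=\R^2$.
\end{prop}

\begin{proof}
Let $Y$ be the common value of the sets $Y_h$, and assume that some point $x$ is not in $Y$. Let $y\in Y$ be a $d$-nearest point to $x$. For $0<s<d(x,y)$, let $p_s$ be the point at distance $s$ from $y$ on a fixed segment from $x$ to $y$. The open $d$-ball of centre $p_s$ and radius $s$ does not meet $Y$. Let $T_s$ be a $g_y$-unit vector that is $g_y$-orthogonal to $p_s-y$.

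We claim that, if $s$ is small enough, then for every segment $\gamma:[-s,s]\to Y$ with $\gamma(0)=y$ there is a sign $\sigma$ such that
\begin{equation}\label{sign}
d\big(\gamma(s),y+\sigma sT_s\big)\leq\frac s4,\qquad d\big(\gamma(-s),y-\sigma sT_s\big)\leq\frac s4.
\end{equation}
Otherwise, take counterexamples with $s\to0$ and rescale by $1/s$ around $y$. By \eqref{local}, the rescaled distances converge, uniformly on bounded sets, to the Euclidean distance defined by $g_y$. Along a subsequence, $(p_s-y)/s$ and $T_s$ converge to orthonormal vectors $p$ and $T$, and the rescaled curves converge to a straight segment of length $2$ centred at $0$. This segment avoids the open unit ball centred at $p$, so it is $t\mapsto\pm tT$. This contradiction proves the claim.

Fix such an $s\leq\mu$, small enough for the sign in \eqref{sign} to be unique. For each $h\in\Pc$, choose an $h$-line $\gamma_h$ with $\gamma_h(0)=y$, in such a way that $\gamma_{-h}(t)=\gamma_h(-t)$. Its sign $\sigma_h$ satisfies $\sigma_{-h}=-\sigma_h$. Every cycle $\Cc_n$ therefore contains a vector $h$ whose successor $h'$ has the opposite sign.

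For this pair, $d(\gamma_{h'}(s),\gamma_h(-s))\leq s/2$. Hence
$$u_h(\gamma_{h'}(s))\leq u_h(\gamma_h(-s))+\frac s2=u_h(y)-\frac s2.$$
Together with \eqref{defect}, this gives
$$\frac{3s}2\leq D_h(y,\gamma_{h'}(s))\leq e(h,h')\leq\eps_n.$$
For large $n$, this contradicts lemma \ref{cycle}.
\end{proof}

\subsection{Comparison between $d$ and the functions $u_h$}

\begin{prop}\label{sup}
For all $x,y\in\R^2$, we have $d(x,y)=\sup_{h\in\Pc}\big(u_h(y)-u_h(x)\big)$.
\end{prop}

\begin{proof}
Assume that $x\neq y$. We must show that $\inf_hD_h(x,y)=0$. Using proposition \ref{fill}, choose for each $h$ a half $\rho_h:[0,\infty)\to\R^2$ of an $h$-line that starts at $x$, and a half $\tau_h:(-\infty,0]\to\R^2$ of an $h$-line that ends at $y$.

We first show that each cycle $\Cc_n$ contains a vector $h$, with successor $h'$, such that $\tau_h$ meets $\rho_h\cup\rho_{h'}$. Suppose that this fails. Then none of the curves $\rho_h$, $h\in\Cc_n$, contains $y$. Fix a determination of the argument of $x-y$ and continue it along $\rho_h(t)-y$. It has a limit $\theta_h\in\R$ when $t\to+\infty$.

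Given $h$ and its successor $h'$, consider the loop made of $\rho_h|_{[0,T]}$, the straight segment from $\rho_h(T)$ to $\rho_{h'}(T)$, and $\rho_{h'}|_{[0,T]}$ run backwards. For large $T$ it misses $\tau_h$, because $\tau_h$ stays at bounded distance from the half-line $-\R_+h$. As $\tau_h$ is connected, unbounded and contains $y$, the loop has winding number $0$ around $y$. Letting $T\to\infty$, we see that $\theta_{h'}-\theta_h$ equals the angle from $h$ to $h'$, taken in $(0,\pi/2]$. Summing over the cycle gives $0=2\pi$, which is absurd.

So let $z$ be a point of $\tau_h\cap(\rho_h\cup\rho_{h'})$, and put $t=d(x,z)$. We have $D_h(z,y)=0$ and $u_h(z)\leq u_h(y)$. By \eqref{defect}, $D_h(x,z)\leq\eps_n(1+t/\mu)$. Therefore
$$t=D_h(x,z)+u_h(z)-u_h(x)\leq\eps_n\Big(1+\frac t\mu\Big)+d(x,y).$$
When $\eps_n\leq\mu/2$, this implies $t\leq\mu+2d(x,y)$. Finally
$$D_h(x,y)\leq D_h(x,z)\leq2\eps_n\Big(1+\frac{d(x,y)}\mu\Big),$$
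and the right-hand side tends to $0$.
\end{proof}

Let $U$ be the set of points where all the functions $u_h$ are differentiable. It has full measure. By proposition \ref{fill} and lemma \ref{tangent}, every $du_h(x)$ with $x\in U$ is a unit covector. The next statement is an instance of Kirchheim's metric differentiation \cite{Ki}.

\begin{cor}\label{dense}
For almost every $x\in U$, the covectors $du_h(x)$, $h\in\Pc$, are dense in the unit circle of $|\cdot|_x$.
\end{cor}

\begin{proof}
Fix $v\in\R^2$ and put $f(x)=\sup_hdu_h(x)v$. By Fubini's theorem and proposition \ref{sup}, at every point $x$ of almost every straight line parallel to $v$,
$$d(x,x+tv)\leq\int_0^tf(x+sv)\,ds\qquad(t>0).$$
Lebesgue's differentiation theorem and \eqref{local} then give $f(x)\geq|v|_x$ almost everywhere. We apply this to a countable dense set of vectors $v$.
\end{proof}

\subsection{An upper bound for the area}

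\begin{lemma}\label{order}
If $x\in U$ and $h\wedge h'>0$, then $du_h(x)\wedge du_{h'}(x)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $v=\nabla u_h(x)$ and $v'=\nabla u_{h'}(x)$ are not parallel. Let $\gamma$ be an $h$-line and $\gamma'$ an $h'$-line with $\gamma(0)=\gamma'(0)=x$, and put $G(s,t)=\gamma(s)-\gamma'(t)$.

The origin is the only zero of $G$. Indeed, assume that $\gamma(s)=\gamma'(t)$ with $(s,t)\neq(0,0)$. Both curves are minimizing, so $t=\pm s\neq0$. Then $\pm u_{h'}$ calibrates $\gamma$ between $0$ and $s$, and lemma \ref{tangent} gives $v=\pm v'$, which was excluded.

Thus $G$ has the same winding number around $0$ on all circles centred at the origin. By lemma \ref{tangent}, $G(s,t)=sv-tv'+o(|s|+|t|)$ near the origin. At infinity, $G(s,t)=sh/\|h\|-th'/\|h'\|+O(1)$. Hence $v\wedge v'$ has the sign of $h\wedge h'$.
\end{proof}

\begin{prop}\label{area}
We have $\pi\Area(\T^2,g)\leq|B^*|$.
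\end{prop}

\begin{proof}
Fix a point $x$ as in corollary \ref{dense}. For $\Cc_n=(h_1,\dots,h_{2m})$, write $p_i=du_{h_i}(x)$. Then $p_{i+m}=-p_i$, and $p_i\wedge p_j\geq0$ for $i\leq j\leq i+m$ by lemma \ref{order}. Let $\vartheta_i\in[0,\pi]$ be the $g_x$-angle from $p_i$ to $p_{i+1}$. For large $n$, the $p_i$ are not all parallel.

For such $n$, no $\vartheta_i$ equals $\pi$. Indeed, if $p_{i+1}=-p_i$, then the inequalities $p_i\wedge p_j\geq0$ and $p_{i+1}\wedge p_j\geq0$, for $i+1<j<i+m$, force all the $p_j$ to be parallel.

For $j\leq m$, the sum $\vartheta_1+\dots+\vartheta_j$ cannot lie in $(\pi,2\pi)$, because $p_1\wedge p_{j+1}\geq0$. Since each step is less than $\pi$, all these sums are at most $\pi$. As $p_{m+1}=-p_1$, the last one equals $\pi$. So the $p_i$ go exactly once around the unit circle, in cyclic order. They become dense when $n\to\infty$, and consequently
$$\sum_ip_i\wedge p_{i+1}=\Big(\sum_i\sin\vartheta_i\Big)dA\longrightarrow2\pi\,dA.$$
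The left-hand side is non-negative for every $n$. Fatou's lemma, \eqref{stokes} and lemma \ref{cycle} give
$$2\pi\Area(\T^2,g)\leq\liminf_{n\to\infty}\sum_ic_{h_i}\wedge c_{h_{i+1}}\leq2|B^*|.\qedhere$$
\end{proof}

\subsection{Conclusion}

We now use positively oriented linear coordinates in which the ellipse of least area containing $B^*$ is the Euclidean unit disc. From now on, Euclidean notions refer to these coordinates. Let $V$ be the covolume of the lattice. Formula \eqref{stokes} becomes $\int du\wedge du'=V\,c\wedge c'$, and proposition \ref{area} becomes
\begin{equation}\label{upper}
\Area(\T^2,g)\leq V\,\frac{|B^*|}\pi\leq V.
\end{equation}

By John's theorem \cite{Jo}, there are finitely many unit vectors $c_j\in B^*$ and weights $\lambda_j>0$ such that $\sum_j\lambda_j(c_j\cdot v)c_j=v$ for every $v$. Taking the trace, $\sum_j\lambda_j=2$. As in \cite{BI1}, we choose dominated functions $w_j$ of class $c_j$ and set
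$$F=\sum_j\lambda_jw_jc_j:\R^2\to\R^2.$$
This map is Lipschitz, and $F(x+k)=F(x)+k$ for every lattice vector $k$.

The Cauchy--Schwarz inequality gives $|\sum_j\lambda_jt_jc_j|^2\leq\sum_j\lambda_jt_j^2$ for all real numbers $t_j$. So, for almost every $x$ and for a $g_x$-orthonormal basis $(v_1,v_2)$,
$$|dF(x)v_1|^2+|dF(x)v_2|^2\leq\sum_j\lambda_j|dw_j(x)|_x^2\leq2.$$
Hence the Jacobian of $F$ with respect to $dA$ is at most $1$, with equality only where $dF$ is an orientation-preserving isometry. The integral of this Jacobian over $\T^2$ is $V$. Comparing with \eqref{upper}, we obtain:
\begin{itemize}
\item $\Area(\T^2,g)=V$, and $B^*$ is the unit disc, so that $c_h=h/|h|$;
\item $dF$ is almost everywhere an orientation-preserving isometry.
\end{itemize}

Let $h\in\Pc$, and let $c_h^\perp$ be obtained from $c_h$ by a positive quarter turn. Then
$$\int_{\T^2}du_h\wedge d(c_h^\perp\cdot F)=V=\Area(\T^2,g).$$
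Both factors are unit covectors, so they form a positive orthonormal coframe almost everywhere. The same is true of $d(c_h\cdot F)$ and $d(c_h^\perp\cdot F)$. Therefore $u_h-c_h\cdot F$ is constant. The vectors $c_h$ are dense in the unit circle, so proposition \ref{sup} yields
$$d(x,y)=|F(y)-F(x)|\qquad\text{for all }x,y\in\R^2.$$
Moreover $F$ is onto, because it is at bounded distance from the identity. It thus induces an isometry from $(\T^2,g)$ onto a flat torus.

Finally, assume that $g=a^{-2}|dx|^2$ in the original coordinates, and give the source of $F$ its original complex structure. Then $F$ is a Lipschitz solution of the Cauchy--Riemann equations, so it is holomorphic. Its derivative is periodic, hence constant, and $a=1/|F'|$ is constant. This proves theorem \ref{th1}. \qed

\begin{proof}[Proof of corollary \ref{cor1}]
For a continuous, convex and coercive Hamiltonian, $\overline H(c)\leq E$ holds if and only if some Lipschitz function $u$ of class $c$ satisfies $H(x,du)\leq E$ almost everywhere (see \cite{LPV,FS}).

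Take $g=E^2a^{-2}|dx|^2$ in the first case and $g=2(E-W)|dx|^2$ in the second. The inequality then reads $|du|_x\leq1$ almost everywhere. Since $g$ is continuous, mollification shows that this is equivalent to $u$ being dominated. Hence $\{\overline H\leq E\}=B^*$.

By theorem \ref{th1}, the stable norm is not differentiable at some $h\in\Pc$. The face of $B^*$ with normal $h$ is then a non-trivial segment.
\end{proof}

\begin{remk}
Continuity cannot be weakened to Borel measurability. Let $N$ be any norm, and consider the countably many straight lines that pass through two rational points. At a point lying on exactly one of them, with Euclidean unit direction $v$, set $f=N(v)$. Elsewhere, set $f=\max_{|v|=1}N(v)$.

The function $f$ is Borel, periodic, and bounded above and below by positive constants. For every Lipschitz curve, $f(\gamma)|\dot\gamma|\geq N(\dot\gamma)$ almost everywhere, with equality almost everywhere along the chosen lines. The length distance of $f|dx|$ is therefore $N(y-x)$, and its stable norm is $N$.
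\end{remk}

\begin{thebibliography}{LPV}

\bibitem[Ban]{Ban} V.~Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem[BI1]{BI1} D.~Burago and S.~Ivanov, \emph{On asymptotic volume of tori}, Geom. Funct. Anal. 5 (1995), 800--808.

\bibitem[BI2]{BI2} D.~Burago and S.~Ivanov, \emph{On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume}, Ann. of Math. 156 (2002), 891--914.

\bibitem[Fa]{Fa} A.~Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes, 2008.

\bibitem[FS]{FS} A.~Fathi and A.~Siconolfi, \emph{PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem[Hed]{Hed} G.~A.~Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

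\bibitem[Ho]{Ho} E.~Hopf, \emph{Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA 34 (1948), 47--51.

\bibitem[Iv]{Iv} S.~Ivanov, \emph{Filling minimality of Finslerian 2-discs}, Proc. Steklov Inst. Math. 273 (2011), 176--190.

\bibitem[JTY]{JTY} W.~Jing, H.~V.~Tran and Y.~Yu, \emph{Effective fronts of polygon shapes in two dimensions}, SIAM J. Math. Anal. (2023).

\bibitem[Jo]{Jo} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant, Interscience, 1948, 187--204.

\bibitem[Ki]{Ki} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem[LPV]{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem[Ma]{Ma} J.~N.~Mather, \emph{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990), 59--70.

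\bibitem[MS]{MS} D.~Massart and A.~Sorrentino, \emph{Differentiability of Mather's average action and integrability on closed surfaces}, Nonlinearity 24 (2011), 1777--1793.

\bibitem[TY]{TY} H.~V.~Tran and Y.~Yu, \emph{Differentiability of effective fronts in the continuous setting in two dimensions}, Int. Math. Res. Not. IMRN (2024).

\end{thebibliography}

\end{document}
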